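\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\chicf}{\chi_{\text{\textup{cf}}}}
\newcommand{\card}[1]{\lvert #1 \rvert}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The potential to guard a gallery: \\
a tight bound for conflict-free guarding of simple polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of colored point guards in a polygon is conflict-free if every point of the polygon sees exactly one guard of some color. There may be any number of guards, and they may stand anywhere in the polygon. The conflict-free chromatic art gallery problem of B\"artschi and Suri asks how many colors are needed for a simple polygon with $n$ vertices. The known worst-case bounds were $O(\log n)$ and $\Omega(\log\log n/\log\log\log n)$.

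We show that the answer is $\Theta(\log n)$. The lower bound holds already for polygons that are weakly visible from an edge. Its proof adapts the potential method that Cheilaris, Smorodinsky and Sulovsk\'y introduced for list coloring. We follow a family of pairwise crossing lines of sight and weight each line exponentially, according to the number of colors it has not yet met. The resulting potential must grow by a constant factor whenever two bundles of lines cross.
\end{abstract}

\section{Introduction and preliminaries}

We begin with the notions needed to state the problem. Polygons are closed regions of the plane, and $[k]=\{1,\dots,k\}$.

\begin{definition}
Let $P$ be a simple polygon.
\begin{itemize}
\item Two points of $P$ \emph{see} each other if the segment joining them is contained in $P$. The polygon is \emph{weakly visible} from an edge if each of its points sees some point of that edge.
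\item A \emph{$k$-colored set of guards} is a finite set $G\subset P$ together with a coloring $C\colon G\to[k]$.
\item Such a set is a \emph{conflict-free guarding} of $P$ if every point $z\in P$ sees a guard whose color differs from the colors of all other guards that $z$ sees.
\end{itemize}
\end{definition}

Let $\chicf(P)$ be the least number of colors in a conflict-free guarding of $P$. Let $\chicf(n)$ be the maximum of $\chicf(P)$ over all simple polygons with at most $n$ vertices.

\paragraph{Conflict-free coloring.}
Conflict-free colorings of hypergraphs were introduced by Even, Lotker, Ron and Smorodinsky \cite{ELRS} as a model of frequency assignment; see the survey \cite{Survey}. A receiver can be served if one of the transmitters it hears uses a frequency that none of the others uses. In a conflict-free guarding the transmitters are the guards, and signals are blocked by walls.

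This setting has one feature that makes lower bounds difficult. The hypergraph is not given in advance, since whoever chooses the colors also places the guards. A conflict can be repaired by adding a guard. If the new guard is hidden from most of the polygon, then its color can be used again elsewhere.

\paragraph{Chromatic art galleries.}
Erickson and LaValle \cite{EL} studied guardings in which all guards visible from a point must have distinct colors. B\"artschi and Suri \cite{BS} introduced the conflict-free version and the problem of determining $\chicf(n)$. They showed that $O(\log n)$ colors suffice for orthogonal and for monotone polygons, and that $\chicf(n)=O(\log^2 n)$. B\"artschi, Ghosh, Mihal\'ak, Tschager and Widmayer improved the general bound.

\begin{theorem}[\cite{BGMTW}]\label{thm:upper}
Every simple polygon with $n$ vertices has a conflict-free guarding with $O(\log n)$ colors.
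\end{theorem}

The first lower bound that tends to infinity is due to Hoffmann, Kriegel, Suri, Verbeek and Willert \cite{HKSVW}. Using orthogonal polygons made of recursively nested spikes, they proved that
\[
\chicf(n)=\Omega\!\left(\frac{\log\log n}{\log\log\log n}\right).
\]
As far as we know, this has remained the best lower bound. They also treated rectangular visibility, in which two points see each other if the axis-parallel rectangle they span lies in the polygon. For orthogonal polygons in that model the answer is $\Theta(\log\log n)$. If guards may stand only at vertices, then a logarithmic number of colors can be necessary \cite{CGHR}, but this gives no bound for guards that are placed freely.

\paragraph{Lists and potentials.}
Cheilaris, Smorodinsky and Sulovsk\'y \cite{CSS} studied conflict-free coloring when every vertex has its own list of admissible colors. They give the weight $\lambda^{-r}$ to a vertex with $r$ colors left in its list. Their algorithm always colors the heaviest of a few independent sets, which keeps the total weight below $1$, so that no list runs out. We use the same weights to prove a lower bound. Our lists consist of the colors that a line of sight has not yet met, and we show that the geometry forces the potential to increase.

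Conflict-free coloring of trees with respect to paths is also closely related. Cheilaris, Keszegh and P\'alv\"olgyi \cite{CKP} studied it by means of the parities of the color counts along a path. Kun, O'Brien, Pilipczuk and Sullivan \cite{KOPS} used an exponential potential on sets of colors, and their result gives a lower bound linear in the height for complete binary trees.

\paragraph{Our results.}
Our main result is that
\[
\chicf(n)\ge\frac{\lfloor\log_2 n\rfloor-3}{14}.
\]
Together with Theorem~\ref{thm:upper}, this determines $\chicf(n)$ up to a constant factor. The proof of the lower bound is self-contained.

In Section~\ref{sec:potential} we develop the potential method in a purely combinatorial setting. In Section~\ref{sec:polygon} we construct the polygons. They are nested recursively, as in \cite{HKSVW}, but their corridors are tilted so that lines of sight from different corridors cross. In Section~\ref{sec:guarding} we show that the potential method applies to every conflict-free guarding of these polygons.

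\section{A potential method for lower bounds}\label{sec:potential}

Let $T_d$ be the complete binary tree with $2^d$ leaves, where $d\ge1$. The leaves have \emph{level} $0$ and the root has level $d$. We write $\Lambda(v)$ for the set of leaves in the subtree of a node $v$. Every node counts as its own ancestor and descendant. Two distinct leaves \emph{meet at level $j$} if their lowest common ancestor has level $j$.

We first treat a simplified problem, in which guards stand at the nodes of $T_d$ and each viewer sees a path. It is not needed later, but it shows where the lists come from.

\begin{proposition}\label{prop:warmup}
Place finitely many guards, with colors from $[k]$, at each node of $T_d$. Suppose that on every path between two distinct leaves some color occurs exactly once. Then $k\ge d/2$.
\end{proposition}

\begin{proof}
For each leaf, record the parity of the number of guards of each color on its path to the root. Some set $X$ of at least $2^{d-k}$ leaves has a common record. Let $a,b\in X$ be distinct, with lowest common ancestor $v$. Every color occurs an even number of times on the path from $a$ to $b$ with $v$ removed. Hence a color that occurs exactly once on the whole path occurs at $v$.

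Now walk from a leaf $a\in X$ to the root, keeping the list of colors not yet met. The list loses a color at every node that has leaves of $X$ below both of its children. So there are at most $k$ such nodes above any leaf of $X$. Thus $\card{X}\le2^k$, and $d-k\le k$.
\end{proof}

In a polygon, the leaves will be lines of sight, and a guard may see only some of the lines in a subtree. Such a guard changes the parities of these lines and not of the others, so the argument above breaks down. What we can retain is that the sets of guards that the lines acquire in one step are nested. The following definitions record the properties that the geometry will provide.

\begin{definition}
A \emph{$k$-colored guard system} on $T_d$ consists of a finite set $G$ of guards, each with a color in $[k]$ and a \emph{level} in $\{0,\dots,d\}$, and of sets
\[
\Gamma_0(a)\subseteq\Gamma_1(a)\subseteq\dots\subseteq\Gamma_d(a)\subseteq G
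\]
for every leaf $a$.
\end{definition}

\begin{definition}\label{def:properties}
Consider a guard system on $T_d$.
\begin{itemize}
\item It is \emph{nested} if, for every $j\in[d]$ and every node $u$ of level $j-1$, the sets $\Gamma_j(a)\setminus\Gamma_{j-1}(a)$ with $a\in\Lambda(u)$ are totally ordered by inclusion.
\item It is \emph{separating} if, for every $j\in[d]$ and any two leaves $a,b$ that meet at level $j$, there is a guard $g$ such that
\begin{enumerate}
\item[(S1)] $g\in\Gamma_j(a)\cup\Gamma_j(b)$;
\item[(S2)] no guard of $\Gamma_{j-1}(a)\cup\Gamma_{j-1}(b)$ other than $g$ has the color of $g$;
\item[(S3)] if $g\in\Gamma_{j-1}(a)\cap\Gamma_{j-1}(b)$, then $g$ has level $j$.
\end{enumerate}
\end{itemize}
\end{definition}

Informally, $\Gamma_j(a)$ contains guards that see the line $a$ everywhere above level $j$, and $g$ is a uniquely colored guard at the point where the lines $a$ and $b$ cross.

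For the rest of this section, fix a nested and separating $k$-colored guard system. Each leaf $a$ carries two lists at time $j$:
\begin{align*}
L_j(a)&=\{c\in[k]\mid\text{no guard of $\Gamma_j(a)$ has color $c$}\},\\
L'_j(a)&=\{c\in[k]\mid\text{no guard of $\Gamma_j(a)$ of level at most $j$ has color $c$}\}.
\end{align*}
Both lists can only shrink as $j$ grows. Put
\[
r_j(a)=\card{L_j(a)}+\card{L'_j(a)}\in\{0,\dots,2k\}.
\]
Following \cite{CSS}, we give $a$ the \emph{weight} $\lambda^{-r_j(a)}$. We take $\lambda=30$.

The parity record is replaced by a subcube of $\{0,1\}^k$. Let $n_j(a,c)$ be the number of guards of color $c$ in $\Gamma_j(a)$, and put
\[
Q_j(a)=\bigl\{\sigma\in\{0,1\}^k\bigm|
\sigma_c=n_j(a,c)\text{ for every $c$ with }n_j(a,c)\le1\bigr\}.
\]
Thus $Q_j(a)$ is nonempty, and its free coordinates are the colors that occur at least twice. The \emph{potential} of a set $X$ of leaves counts the heaviest leaf at each point of the cube:
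\[
\Phi_j(X)=\sum_{\sigma\in\{0,1\}^k}
\max\bigl\{\lambda^{-r_j(a)}\bigm|a\in X,\ \sigma\in Q_j(a)\bigr\},
\]
where the maximum of the empty set is $0$. As a function of $X$, the potential is monotone and subadditive.

We compare times $j-1$ and $j$ in two lemmas. The first concerns leaves whose lists do not change.

\begin{lemma}\label{lem:unchanged}
Let $v$ be a node of level $j$ with children $u$ and $u'$. Let $X\subseteq\Lambda(u)$ and $X'\subseteq\Lambda(u')$ consist of leaves $a$ with $r_j(a)=r_{j-1}(a)$. Then
\[
\Phi_{j-1}(X)+\Phi_{j-1}(X')\le\Phi_j(X\cup X').
\]
\end{lemma}

\begin{proof}
Take $a\in X$ and $b\in X'$. Let $g$ be a guard satisfying (S1)--(S3), and let $c$ be its color.

Suppose that $g$ belongs to neither $\Gamma_{j-1}(a)$ nor $\Gamma_{j-1}(b)$. By (S2), $c$ is in both $L_{j-1}(a)$ and $L_{j-1}(b)$. By (S1), one of these lists loses $c$ at time $j$, a contradiction.

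Suppose that $g$ belongs to both sets. By (S2) and (S3), the only guard of color $c$ in $\Gamma_{j-1}(a)$ is $g$, and it has level $j$. Then $c\in L'_{j-1}(a)\setminus L'_j(a)$, again a contradiction.

So $g$ belongs to exactly one of the two sets. By (S2), one of $n_{j-1}(a,c)$ and $n_{j-1}(b,c)$ is $1$ and the other is $0$. Therefore $Q_{j-1}(a)\cap Q_{j-1}(b)=\emptyset$. Since $a$ and $b$ were arbitrary,
\[
\Phi_{j-1}(X)+\Phi_{j-1}(X')=\Phi_{j-1}(X\cup X').
\]
Finally, for $a\in X\cup X'$ a color count that is $0$ at time $j-1$ is still $0$ at time $j$, and no count decreases. Hence $Q_{j-1}(a)\subseteq Q_j(a)$. The weight of $a$ is unchanged, so $\Phi_{j-1}(X\cup X')\le\Phi_j(X\cup X')$.
\end{proof}

When lists do shrink, the subcubes move, and disjoint subcubes may come to overlap. The second lemma shows that the increase in weight more than makes up for this. Its proof is the covering argument behind the weak-type inequality for the dyadic maximal function.

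\begin{lemma}\label{lem:changed}
Let $u$ be a node of level $j-1$, where $j\in[d]$, and let $t\ge1$. Let $X\subseteq\Lambda(u)$ consist of leaves $a$ with $r_j(a)=r_{j-1}(a)-t$. Then
\[
\Phi_{j-1}(X)\le(2/\lambda)^t\,\Phi_j(X).
\]
\end{lemma}

\begin{proof}
We first show that every $Y\subseteq X$ satisfies
\begin{equation}\label{eq:cover}
\Bigl|\bigcup_{a\in Y}Q_{j-1}(a)\Bigr|\le2^t\,\Bigl|\bigcup_{a\in Y}Q_j(a)\Bigr|.
\end{equation}
Let $N(a)$ be the set of colors of the guards in $\Gamma_j(a)\setminus\Gamma_{j-1}(a)$. For $a\in Y$ and $\sigma\in Q_{j-1}(a)$, let $F(a,\sigma)$ be the set of vectors in $\{0,1\}^k$ that agree with $\sigma$ outside $N(a)$.

At least a $2^{-t}$ fraction of $F(a,\sigma)$ lies in $Q_j(a)$. Indeed, the counts of colors outside $N(a)$ do not change, so the conditions that $Q_j(a)$ imposes on those coordinates hold throughout $F(a,\sigma)$. A color $c\in N(a)$ imposes a condition only if $n_j(a,c)=1$. In that case $c\in L_{j-1}(a)\setminus L_j(a)$, and there are at most $t$ such colors.

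Since the system is nested, the sets $N(a)$ with $a\in Y$ are totally ordered by inclusion. Hence any two of the sets $F(a,\sigma)$ are disjoint or comparable. The maximal ones are pairwise disjoint and cover $\bigcup_{a\in Y}Q_{j-1}(a)$. Summing the preceding estimate over them gives~\eqref{eq:cover}.

For $s>0$, let
\[
Y_s=\{a\in X\mid\lambda^{-r_{j-1}(a)}>s\}
   =\{a\in X\mid\lambda^{-r_j(a)}>\lambda^ts\}.
\]
Then
\[
\Phi_{j-1}(X)=\int_0^\infty\Bigl|\bigcup_{a\in Y_s}Q_{j-1}(a)\Bigr|\,ds
\le2^t\int_0^\infty\Bigl|\bigcup_{a\in Y_s}Q_j(a)\Bigr|\,ds
=\frac{2^t}{\lambda^t}\,\Phi_j(X).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:potential}
If there is a nested and separating $k$-colored guard system on $T_d$, then $k\ge d/14$.
\end{theorem}

\begin{proof}
For a node $v$ of level $j$, write $\Phi(v)=\Phi_j(\Lambda(v))$. Suppose that $v$ has children $u$ and $u'$. Partition $\Lambda(u)$ and $\Lambda(u')$ according to the value of $t=r_{j-1}(a)-r_j(a)$. Apply Lemma~\ref{lem:unchanged} to the two classes with $t=0$, and Lemma~\ref{lem:changed} to each of the other classes. By subadditivity and monotonicity,
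\[
\Phi(u)+\Phi(u')\le\Bigl(1+2\sum_{t\ge1}15^{-t}\Bigr)\Phi(v)=\frac87\,\Phi(v).
\]
Every leaf has potential at least $\lambda^{-2k}$. By induction, every node of level $j$ has potential at least $(7/4)^j\lambda^{-2k}$. On the other hand, no weight exceeds $1$, so the root has potential at most $2^k$. Therefore
\[
(7/4)^d\le(2\lambda^2)^k=1800^k\le(7/4)^{14k}.\qedhere
\]
\end{proof}

\section{Polygons with crossing corridors}\label{sec:polygon}

We construct a polygon $P_d$ with one room for every node of $T_d$. The rooms of two siblings open into the floor of their parent's room, and their upward extensions cross inside it; see Figure~\ref{fig:room}. Each room is much taller than all the rooms above it together.

Put $\eps=16^{-(d+1)}$ and $y_0=0$. For $0\le j\le d$, let
\[
w_j=8^j,\qquad h_j=\eps^j,\qquad y_{j+1}=y_j+h_j,\qquad
\theta_j(y)=\frac{2(y-y_j)}{h_j}-1.
\]
The \emph{height} of a point is its $y$-coordinate. Summing a geometric series gives
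\begin{equation}\label{eq:tail}
y_{d+1}-y_{j+1}\le2\eps h_j .
\end{equation}
Every node $v$ has an \emph{axis} $x=\ell_v(y)$, where $\ell_v$ is an affine function. For the root, $\ell_v=0$. If $v$ has level $j\ge1$, we call its children $v^+$ and $v^-$ and put
\[
\ell_{v^\pm}(y)=\ell_v(y)\pm\frac{w_j}{2}\,\theta_j(y).
\]

\begin{definition}
Let $v$ be a node of level $j$. The \emph{room} and the \emph{corridor} of $v$ are the parallelograms
\begin{align*}
R_v&=\{(x,y)\mid y_j\le y\le y_{j+1},\ \card{x-\ell_v(y)}\le w_j\},\\
S_v&=\{(x,y)\mid y_j\le y\le y_{d+1},\ \card{x-\ell_v(y)}\le w_j\}.
\end{align*}
The bottom side of $R_v$ is the \emph{floor} of $v$. If $v$ is not the root, the top side of $R_v$ is the \emph{door} of $v$, and the \emph{beam} of $v$ is
\[
B_v=\{(x,y)\mid y_{j+1}\le y\le y_{d+1},\ \card{x-\ell_v(y)}\le2w_j\}.
\]
The beam of the root is empty. Finally, $P_d=\bigcup_vR_v$.
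\end{definition}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.85]
\fill[gray!20] (-4.1,-1.2)--(-3.1,-1.2)--(3.3,3.6)--(2.3,3.6)--cycle;
\fill[gray!20] (4.1,-1.2)--(3.1,-1.2)--(-3.3,3.6)--(-2.3,3.6)--cycle;
\draw[very thick] (-5.2,3)--(-4,3)--(-4,0)--(-2.5,0)--(-4.1,-1.2);
\draw[very thick] (-3.1,-1.2)--(-1.5,0)--(1.5,0)--(3.1,-1.2);
\draw[very thick] (5.2,3)--(4,3)--(4,0)--(2.5,0)--(4.1,-1.2);
\draw[dashed] (-4,3)--(4,3);
\draw[dashed] (-2.5,0)--(-1.5,0);
\draw[dashed] (1.5,0)--(2.5,0);
\draw (-3.6,-1.2)--(2.8,3.6);
\draw (3.6,-1.2)--(-2.8,3.6);
\fill (0,1.5) circle (2pt);
\node at (0,2.15) {$z$};
\node at (-3.2,1.5) {$R_v$};
\node at (-3.6,-1.6) {$R_{v^+}$};
\node at (3.6,-1.6) {$R_{v^-}$};
\node[right] at (5.3,3) {$y_{j+1}$};
\node[right] at (5.3,0) {$y_j$};
\end{tikzpicture}
\caption{The room of a node $v$ of level $j$, after an affine change of coordinates. Doors are dashed and the corridors of the two children are shaded. Two lines of sight, one from each child, cross at $z$.}
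\label{fig:room}
\end{figure}

\begin{lemma}\label{lem:simple}
Two distinct rooms intersect only if they belong to a child and its parent, and then they intersect in the door of the child. The set $P_d$ is a simple polygon with fewer than $2^{d+3}$ vertices.
\end{lemma}

\begin{proof}
Let $v$ have level $j$, let $u$ be a descendant of $v^+$ of level $i$, and let $(x,y)\in R_u$. For $i<m\le j$ we have $y\le y_m$, so $\theta_m(y)$ is negative and
\[
1\le\card{\theta_m(y)}=1+\frac{2(y_m-y)}{h_m}\le\card{\theta_j(y)}.
\]
It follows that
\[
\card{x-\ell_{v^+}(y)}\le w_i+\sum_{i<m<j}\frac{w_m}{2}\card{\theta_m(y)}
\le\card{\theta_j(y)}\sum_{m<j}w_m<\frac{w_j}{2}\card{\theta_j(y)}.
\]
Thus $R_u$ lies strictly to the left of the axis of $v$. In the same way, the rooms of the descendants of $v^-$ lie strictly to its right. So the rooms of two nodes are disjoint if neither node is an ancestor of the other.

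Rooms whose levels differ by at least two have no height in common. The rooms of $v^\pm$ and $v$ intersect in the door of $v^\pm$. This door has its center at $x=\ell_v(y_j)\mp w_j/2$ and has half-width $w_j/8$, so it lies in the relative interior of the floor of $v$.

Now add the rooms one at a time, parents before children. Each new parallelogram meets the current polygon exactly in a segment of one edge. The result is again a simple polygon, with four more vertices. There are $2^{d+1}-1$ rooms.
\end{proof}

A point of $P_d$ has \emph{level} $j$ if its height lies in $[y_j,y_{j+1})$; points of height $y_{d+1}$ have level $d$. By Lemma~\ref{lem:simple}, a point of level $j$ lies in the room of exactly one node of level $j$. We call this node the \emph{home} of the point.

\begin{lemma}\label{lem:doors}
Suppose that $p$ sees $q$ and that $p$ is not higher than $q$. Then the home of $q$ is an ancestor of the home of $p$. The segment $pq$ meets the door of every node on the path between the two homes, except possibly the home of $q$.
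\end{lemma}

\begin{proof}
The points of $pq$ that have a given level form a connected set. The rooms of that level are closed and disjoint, so these points lie in a single room. If the segment continues to the next level, it does so through the door of this room, which lies in the room of the parent.
\end{proof}

\begin{lemma}\label{lem:beams}
Let $v$ be a node of level $j$.
\begin{enumerate}
\item[(i)] The beams of the children of $v$ are contained in $S_v$.
\item[(ii)] Every point of $S_v$ has home $v$ or lies in $B_v$. Moreover, $S_v\subseteq P_d$, so any two points of $S_v$ see each other.
\item[(iii)] If $u$ is a descendant of $v^+$ and $u'$ is a descendant of $v^-$, then $B_u\cap B_{u'}$ has no point of height at least $y_{j+1}$.
\item[(iv)] Suppose that $v$ is not the root, and that a line meets the door of $v$ and also meets $R_v$ at height at most $y_{j+1}-h_j/4$. Then all points of this line with height in $[y_{j+1},y_{d+1}]$ lie in $B_v$.
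\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $y_j\le y\le y_{d+1}$, inequality~\eqref{eq:tail} gives $\card{\theta_j(y)}\le1+4\eps$. So a point $(x,y)\in B_{v^\pm}$ satisfies
\[
\card{x-\ell_v(y)}\le\frac{w_j}{4}+\frac{w_j}{2}(1+4\eps)\le w_j.
\]

(ii) The first statement is immediate from the definitions. It gives $S_v\subseteq R_v\cup B_v$, and the second follows from (i) by induction, starting at the root.

(iii) By repeated use of (i) and (ii), such a point would lie in both $B_{v^+}$ and $B_{v^-}$. These beams have half-width $w_j/4$. At a height $y\ge y_{j+1}$ their axes are at horizontal distance $w_j\theta_j(y)\ge w_j$, so this is impossible.

(iv) Along the line, $x-\ell_v(y)$ is an affine function of $y$. Its absolute value is at most $w_j$ at two heights that differ by at least $h_j/4$. Hence its slope is at most $8w_j/h_j$ in absolute value. By \eqref{eq:tail}, it changes by at most $16\eps w_j\le w_j$ between the heights $y_{j+1}$ and $y_{d+1}$.
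\end{proof}

Every corridor reaches the top edge of the room of the root. By (ii), the polygon $P_d$ is therefore weakly visible from that edge.

\section{Conflict-free guarding of simple polygons}\label{sec:guarding}

\begin{theorem}\label{thm:main}
For every $d\ge1$ we have $\chicf(P_d)\ge d/14$.
\end{theorem}

Fix a conflict-free guarding $G$ of $P_d$ with $k$ colors. We may assume that $k\le d$. We shall turn $G$ into a nested and separating guard system, in which the level of a guard is its level as a point of $P_d$.

For each leaf $a$ we will choose an \emph{offset} $\tau_a\in[0,1]$. The \emph{lane} of $a$ is the segment formed by the points
\[
p_a(y)=(\ell_a(y)+\tau_a,\;y),\qquad y_0\le y\le y_{d+1}.
\]
It lies in $S_a$. Lemma~\ref{lem:beams}(i) and (ii) show by induction that
\begin{equation}\label{eq:lane}
p_a(y)\in S_v\qquad\text{if $v$ is the ancestor of $a$ of level $j$ and $y\ge y_j$.}
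\end{equation}

The guards that need care are those that look obliquely through a door at the lanes of a sibling. Let $u$ be a child of a node $v$ of level $j$. Let $e_u$ be the $x$-coordinate of the left endpoint of the door of $u$ if $u=v^+$, and of the right endpoint if $u=v^-$. For $y\ne y_j$, put
\[
\mu_u(x,y)=\pm\frac{x-e_u}{y-y_j}\qquad\text{for }u=v^\pm.
\]

\begin{lemma}\label{lem:threshold}
Let $u$ be a child of a node $v$ of level $j$, and let $a\in\Lambda(v)\setminus\Lambda(u)$. For any offset $\tau_a$ and any $y\in[y_{j+1},y_{d+1}]$, a guard $g$ with home $u$ sees $p_a(y)$ if and only if $\mu_u(g)\le\mu_u(p_a(y))$.
\end{lemma}

\begin{proof}
We treat $u=v^+$; the other case is its mirror image. Write $z=p_a(y)$. The guard $g$ has height less than $y_j$, so the segment $gz$ contains a unique point $(x^*,y_j)$ of height $y_j$. If $g$ sees $z$, this point lies in the door of $u$, by Lemma~\ref{lem:doors}. Conversely, if it lies in the door, then the lower part of $gz$ lies in $R_u$ and the upper part lies in $S_v$, so $g$ sees $z$.

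We have $z\in S_{v^-}$, and at the height of $z$ the axis of $v^-$ is to the left of the axis of $u$. Thus neither $z$ nor $g$ lies to the right of the line through the right side of $R_u$. The same is then true of $(x^*,y_j)$. So $g$ sees $z$ if and only if $x^*\ge e_u$. Let $g$ have height $y_j-\alpha$ and let $z$ have height $y_j+\beta$, where $\alpha,\beta>0$. The lemma follows from the identity
\[
x^*-e_u=\frac{\alpha\beta}{\alpha+\beta}\bigl(\mu_u(z)-\mu_u(g)\bigr).\qedhere
\]
\end{proof}

Let $u$ be a node other than the root. A guard $g$ with home $u$ is \emph{leading} if $\mu_u(g)<\mu_u(g')$ for every other guard $g'$ with the same home and the same color. However large $G$ is, each node is the home of at most $k$ leading guards.

\begin{lemma}\label{lem:offsets}
The offsets can be chosen so that the following holds for all $u$, $j$ and $a$ as in Lemma~\ref{lem:threshold}. Every leading guard with home $u$ sees either all or none of the points $p_a(y)$ with $y_{j+1}\le y\le y_{d+1}$.
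\end{lemma}

\begin{proof}
Fix $a$ and $j\in[d]$. They determine $v$ and $u$, and by symmetry we may take $u=v^+$. If $s$ is the coefficient of $y$ in $\ell_a$, then
\[
\mu_u(p_a(y))=s+\frac{\ell_a(y_j)+\tau_a-e_u}{y-y_j}.
\]
The numerator has absolute value at most $2w_j$, because $p_a(y_j)$ and $(e_u,y_j)$ both lie on the floor of $v$. For $y_{j+1}\le y\le y_{d+1}$, the denominator lies between $h_j$ and $(1+2\eps)h_j$. For these $y$ we therefore have
\[
\bigl|\mu_u(p_a(y))-\mu_u(p_a(y_{j+1}))\bigr|\le4\eps w_j/h_j.
\]
Suppose that a guard $g$ with home $u$ sees some of the points in question but not all. By Lemma~\ref{lem:threshold}, $\mu_u(p_a(y_{j+1}))$ is then within $4\eps w_j/h_j$ of $\mu_u(g)$. The former is an affine function of $\tau_a$ with slope $1/h_j$. So this can happen only for $\tau_a$ in an interval of length $8\eps w_j$.

Taken over all $j$ and all the corresponding leading guards, these intervals have total length at most
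\[
\sum_{j=1}^d8k\eps w_j<16k\eps\,8^d<16^{d+1}\eps=1,
\]
where we used $k\le d<2^d$. Choose $\tau_a\in[0,1]$ outside all of them.
\end{proof}

Fix such offsets. For a node $v$, let $A_v$ be the set of guards that have home $v$ or lie in $B_v$. Consider a leaf $a$ with ancestors $a=v_0,v_1,\dots,v_d$. For $j\in[d]$, let $D_j(a)$ be the set of guards whose home is the sibling of $v_{j-1}$ and that see $p_a(y)$ for every $y\in[y_{j+1},y_{d+1}]$. Define a guard system by
\[
\Gamma_0(a)=A_a,\qquad
\Gamma_j(a)=\Gamma_{j-1}(a)\cup A_{v_j}\cup D_j(a).
\]

\begin{lemma}\label{lem:gamma}
Let $g\in\Gamma_j(a)$. Then
\begin{enumerate}
\item[(i)] either the home of $g$ is a descendant of $v_j$, or $g\in B_{v_j}$;
\item[(ii)] $g$ sees $p_a(y)$ for every $y\in[y_{j+1},y_{d+1}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $j$. Statement (i) is clear for guards in $A_{v_j}$ or $D_j(a)$. For guards in $\Gamma_{j-1}(a)$ it follows from the induction hypothesis, since a point of $B_{v_{j-1}}$ has home $v_j$ or lies in $B_{v_j}$, by Lemma~\ref{lem:beams}(i) and (ii).

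For (ii), only $g\in A_{v_j}$ needs to be checked. Such a guard lies in $R_{v_j}\subseteq S_{v_j}$, or else $j<d$ and it lies in $B_{v_j}\subseteq S_{v_{j+1}}$. In both cases the same corridor contains $p_a(y)$, by \eqref{eq:lane}.
\end{proof}

\begin{lemma}\label{lem:nested}
The guard system is nested.
\end{lemma}

\begin{proof}
Let $u$ have level $j-1$, parent $v$ and sibling $u'$, and let $a\in\Lambda(u)$. All guards in $B_u$ belong to $\Gamma_{j-1}(a)$. By Lemma~\ref{lem:gamma}(i), no other guard of $A_v$ and no guard with home $u'$ belongs to it. Hence
\[
\Gamma_j(a)\setminus\Gamma_{j-1}(a)=(A_v\setminus B_u)\cup D_j(a).
\]
The set $A_v\setminus B_u$ does not depend on $a$. By Lemma~\ref{lem:threshold}, $D_j(a)$ consists of the guards $g$ with home $u'$ that satisfy
\[
\mu_{u'}(g)\le\min\{\mu_{u'}(p_a(y))\mid y_{j+1}\le y\le y_{d+1}\}.
\]
Only the threshold depends on $a$, so these sets are totally ordered by inclusion.
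\end{proof}

\begin{lemma}\label{lem:separating}
The guard system is separating.
\end{lemma}

\begin{proof}
Let $v$ have level $j$, and let $a\in\Lambda(v^+)$ and $b\in\Lambda(v^-)$. By \eqref{eq:lane}, the lane of $a$ is to the left of the lane of $b$ at height $y_j$, and to its right at height $y_{j+1}$. So the lanes cross at a point $z$ with home $v$. Since $z\in S_{v^+}\cap S_{v^-}$, its height $y$ satisfies $w_j\card{\theta_j(y)}\le2w_{j-1}$. In particular,
\[
y_j<y<y_{j+1}-h_j/4.
\]
Let $g$ be a guard that sees $z$ and whose color is unique among the guards that see $z$. We verify the three conditions of Definition~\ref{def:properties}.

By Lemma~\ref{lem:gamma}(ii), all guards of $\Gamma_{j-1}(a)\cup\Gamma_{j-1}(b)$ see $z$. This gives (S2).

Suppose that $g\in\Gamma_{j-1}(a)\cap\Gamma_{j-1}(b)$. If $g$ had level less than $j$, then by Lemma~\ref{lem:gamma}(i) its home would be a descendant of both $v^+$ and $v^-$. So $g$ has level at least $j$, and the same lemma gives $g\in B_{v^+}\cap B_{v^-}$. By Lemma~\ref{lem:beams}(iii), its height is less than $y_{j+1}$. This gives (S3).

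It remains to prove (S1). Let $u$ be the home of $g$, and let $i$ be its level. Suppose first that $i\ge j$. By Lemma~\ref{lem:doors}, either $u=v$, or $i>j$ and the segment $zg$ meets the door of $v$. In the second case $g\in B_v$, by Lemma~\ref{lem:beams}(iv). In both cases $g\in A_v\subseteq\Gamma_j(a)$.

Now suppose that $i<j$. By Lemma~\ref{lem:doors}, $u$ is a descendant of a child of $v$. We assume that this child is $v^+$; otherwise the same argument applies with $b$ in place of $a$. If $u$ is an ancestor of $a$, then $g\in A_u\subseteq\Gamma_j(a)$ and we are done.

Otherwise $u\ne v^+$, so the parent $q$ of $u$ is also a descendant of $v^+$, and $i+2\le j$. The segment $gz$ meets the door of $u$, which lies on the floor of $q$, and it meets the door of $q$. Lemma~\ref{lem:beams}(iv) gives $z\in B_q$. Also $z\in B_a$, because $z$ lies on the lane of $a$ at height at least $y_1$.

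We claim that $q$ is an ancestor of $a$. If not, then $q$ and $a$ are descendants of different children of a node of some level $m\le j-1$. The point $z\in B_q\cap B_a$ has height at least $y_j\ge y_{m+1}$, which contradicts Lemma~\ref{lem:beams}(iii).

Thus $a\in\Lambda(q)\setminus\Lambda(u)$. As $z$ has height at least $y_{i+2}$, Lemmas~\ref{lem:threshold} and~\ref{lem:offsets} apply to $u$, $a$ and $z$. The guard $g$ is leading. Otherwise another guard $g'$ with the same home and color would satisfy $\mu_u(g')\le\mu_u(g)\le\mu_u(z)$, and would also see $z$. By Lemma~\ref{lem:offsets}, $g$ sees every point of the lane of $a$ of height at least $y_{i+2}$. Hence $g\in D_{i+1}(a)\subseteq\Gamma_j(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:nested} and~\ref{lem:separating}, there is a nested and separating $k$-colored guard system on $T_d$. Theorem~\ref{thm:potential} gives $k\ge d/14$.
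\end{proof}

\begin{corollary}
For every $n\ge16$ there is a simple polygon with at most $n$ vertices, weakly visible from an edge, that needs at least $(\lfloor\log_2n\rfloor-3)/14$ colors in every conflict-free guarding. Consequently,
\[
\chicf(n)=\Theta(\log n).
\]
\end{corollary}

\begin{proof}
Take $P_d$ with $d=\lfloor\log_2n\rfloor-3$, and apply Lemma~\ref{lem:simple} and Theorem~\ref{thm:main}. The upper bound is Theorem~\ref{thm:upper}.
\end{proof}

\begin{remark}
The polygon $P_d$ can be guarded with $d+1$ colors: put one guard in the interior of each room and color it by its level. By Lemma~\ref{lem:doors}, every point sees exactly one guard of its own level. The vertex coordinates of $P_d$ are rational numbers with $O(d^2)=O(\log^2n)$ bits.
\end{remark}

\section{Open problems}

For large $d$, the polygons $P_d$ are neither orthogonal nor monotone, and the construction depends on their slanted corridors. This leaves the following questions.
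\begin{itemize}
\item How many colors are needed for simple orthogonal polygons under straight-line visibility? The bounds we know remain $\Omega(\log\log n/\log\log\log n)$ \cite{HKSVW} and $O(\log n)$ \cite{BS}.
\item Can every monotone polygon be guarded with $o(\log n)$ colors?
\end{itemize}

\end{document}
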